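\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsfonts, amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Hl}{\{H_\lambda\}_{\lambda\in\Lambda}}
\DeclareMathOperator{\ad}{asdim}

\begin{document}

\title[Asymptotic dimension and relative hyperbolicity]
{A short proof of Osin's theorem on the asymptotic dimension of
relatively hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Osin proved that a finitely generated relatively hyperbolic group has
finite asymptotic dimension whenever its peripheral subgroups do. We
give a short proof by writing down the required coloring of the group.
It is pulled back along geodesics from a coloring, at one fixed scale,
of a truncated cusped graph.
\end{abstract}

\maketitle


\section{Introduction}


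Asymptotic dimension is a coarse invariant of metric spaces due to
Gromov \cite{Gro2}. One writes $\ad S\le n$ if, for every $r>0$, the
space $S$ can be covered by sets of uniformly bounded diameter so that
each ball of radius $r$ meets at most $n+1$ of them. Much of the
interest in groups of finite asymptotic dimension comes from Yu's work
on the Novikov conjecture \cite{Yu}. Hyperbolic groups are basic
examples \cite{Gro2,Roe}.

This note concerns relatively hyperbolic groups, which we define
following \cite{RHG}. Let $G$ be generated by a finite set $X$ and let
$\Hl$ be a finite collection of subgroups. A word $W$ in the alphabet
$X^{\pm1}\sqcup\bigsqcup_\lambda (H_\lambda\setminus\{1\})$ represents
both an element of $G$ and an element of the free product
$$
F=F(X)\ast\left(\ast_{\lambda\in\Lambda}H_\lambda\right).
$$
We write $\|W\|$ for its length.

\begin{defn}\label{rh}
The group $G$ is {\it hyperbolic relative to} $\Hl$ if there are a
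constant $L$ and a finite set $\mathcal R$ of words trivial in $G$ such
that every word $W$ trivial in $G$ satisfies an equality
\begin{equation}\label{prod}
W=_F\prod_{i=1}^k f_iR_i^{\pm1}f_i^{-1},\qquad
f_i\in F,\quad R_i\in\mathcal R,\quad k\le L\|W\|.
\end{equation}
\end{defn}

The subgroups $H_\lambda$ are then finitely generated
\cite[Theorem 1.1]{RHG}, and we equip them with word metrics. Our aim
is a short proof of the main result of \cite{Osin}.

\begin{thm}[Osin]\label{main}
Let $G$ be a finitely generated group that is hyperbolic relative to a
finite collection $\Hl$. If $\ad H_\lambda<\infty$ for all
$\lambda\in\Lambda$, then $\ad G<\infty$.
\end{thm}

Osin works in the relative Cayley graph, which is not locally finite in
general. He bounds the dimension of its balls, regarded as subsets of
$G$, by induction on the radius, using bounded coset penetration and
the union theorems of Bell and Dranishnikov \cite{BD}. He bounds the
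dimension of the graph itself by showing that its triangles are thin
with respect to the word metric of $X$. A theorem of \cite{BD} on group
actions combines the two bounds. Ramras and Ramsey \cite{RR} later
axiomatized this scheme, and Behrstock, Hagen and Sisto \cite{BHS}
treated the wider class of relatively hierarchically hyperbolic spaces.

For virtually nilpotent $H_\lambda$, Dahmani and Yaman \cite{DY} found
a shorter route. The group acts properly on the hyperbolic {\it cusped
space} obtained by attaching horoballs to its Cayley graph, and in
their case this space has finite asymptotic dimension. In general it
does not. Mackay and Sisto \cite[Section 3]{MS} showed that this would
force each $H_\lambda$ to have finite {\it linearly controlled}
asymptotic dimension, which is a strictly stronger condition than
$\ad H_\lambda<\infty$ \cite{Now}.

Our observation is that the cusped space can be used anyway. To cover
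$G$ at scale $r$, we move each element a distance of order $r$ towards
the identity. This shrinks the scale from $r$ to the hyperbolicity
constant $\delta$, and it takes us only to depth of order $r$ in the
horoballs. So it suffices to cover a {\it truncated} cusped space at
the single scale $\delta$. That is easy to do with multiplicity
independent of the depth of truncation. The diameters of the covering
sets grow with the depth, but this does no harm. None of the three
steps of Osin's proof is needed.

Moving annuli towards a base point is the standard way to cover a
hyperbolic space \cite{Gro2,Roe}, and Osin applies it to the relative
Cayley graph. Coverings at a single scale are pulled back along
geodesics in \cite[Section 3]{MS}, and also by Metaftsis and Tselekidis
\cite[Lemma 7 and Theorem 3]{MT}, who show that one scale determines
the asymptotic dimension of a hyperbolic space up to an error of one.
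The splitting of the cusped space into a neighborhood of $G$ and well
separated horoballs also appears in \cite{MS}, where the finiteness of
$\ad G$ is quoted from \cite{Osin}. What we add is the truncation
depending on $r$.

Section 2 recalls the cusped graph and the description of asymptotic
dimension by colorings. We color the truncated graph in Section 3 and
prove Theorem \ref{main} in Section 4. Relative hyperbolicity enters
only through Lemma \ref{ft}, which is immediate from the standard
equivalent definition in terms of the cusped graph. A reader who
accepts that definition can stop after Section 4. Section 5 derives
Lemma \ref{ft} directly from Definition \ref{rh}, so that the proof
does not depend even on the equivalence of the definitions.


\section{Preliminaries}


\subsection{Conventions}
Balls are closed, and edges of graphs have length $1$ and may be
traversed in both directions. For a combinatorial path $p$ we write
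$l(p)$ for its length, $p(t)$ for the vertex reached after $t$ steps,
and $p_-$, $p_+$ for its first and last vertices.

Definition \ref{rh} remains valid, with a larger $L$, if we add a
generator to $X$ together with a relator expressing it in the old
alphabet. We may therefore assume that $X\cap H_\lambda$ generates
$H_\lambda$ for each $\lambda$. We denote the corresponding word length
on $H_\lambda$ by $|\cdot|_\lambda$, and the word metric on $G$ by
$d_X$.

\subsection{Relatively hyperbolic groups}
The {\it cusped graph} $K$ of Groves and Manning \cite{GM} is built
from the Cayley graph of $G$ with respect to $X$. Put
$(g,\lambda,0)=g$. For all $g\in G$, $\lambda\in\Lambda$ and integers
$k\ge1$, add
\begin{itemize}
\item a vertex $(g,\lambda,k)$;
\item a {\it vertical} edge joining $(g,\lambda,k-1)$ to
$(g,\lambda,k)$;
\item a {\it horizontal} edge joining $(g,\lambda,k)$ to
$(gh,\lambda,k)$ whenever $h\in H_\lambda$ and
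$0<|h|_\lambda\le2^k$.
\end{itemize}
The {\it depth} of $(g,\lambda,k)$ is $k$, its distance from $G$. By
{\it horoballs} we mean the components of the subgraph spanned by the
vertices of positive depth. For each $\lambda$ there is one horoball
over every coset $gH_\lambda$.

Let $d$ be the metric of $K$, and let $K_D$ be the set of vertices of
depth at most $D$, with the restriction of $d$. Clearly $d\le d_X$ on
$G$. The graph $K$ is locally finite, and $G$ acts on it by left
multiplication with finitely many orbits in each $K_D$.

Relative hyperbolicity of $G$ is equivalent to Gromov hyperbolicity of
$K$ (see \cite[Theorem 3.25]{GM} and \cite{Hru}), and the latter is
often taken as the definition. We use only the following consequence.

\begin{lem}\label{ft}
There is an integer $\delta\ge1$ such that for every integer $r\ge1$
there is an integer $\rho\ge r$ with the following property. If $p,q$
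are geodesics in $K$ starting at $1$ and $d(p_+,q_+)\le r$, then
$$
d(p(t),q(t))\le\delta\qquad\text{for all integers }\
0\le t\le l(p)-\rho .
$$
\end{lem}

\begin{proof}
Choose $\delta$ so that geodesic triangles in $K$ are $\delta$--thin
\cite[III.H.1.17]{BH}. By the definition of thinness,
$d(p(t),q(t))\le\delta$ for
$t\le\frac12\big(l(p)+l(q)-d(p_+,q_+)\big)$. This last number is at
least $l(p)-r$, so $\rho=r$ works.
\end{proof}

\subsection{Asymptotic dimension}
An {\it $r$--chain} in a metric space is a finite sequence of points in
which consecutive terms are at distance at most $r$. We call a coloring
of the space {\it $r$--good} if its monochromatic $r$--chains have
uniformly bounded diameter. The next fact is well known (compare
\cite{Gro2}); we include the usual proof.

\begin{lem}\label{col}
A metric space $S$ satisfies $\ad S\le n$ if and only if for every
$r>0$ it has an $r$--good coloring with $n+1$ colors.
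\end{lem}

\begin{proof}
Given a $2r$--good coloring, call two points equivalent if a
monochromatic $2r$--chain joins them. The classes are uniformly
bounded, and a ball of radius $r$ meets at most one class of each
color.

Conversely, take a uniformly bounded covering such that each ball of
radius $(n+1)r$ meets at most $n+1$ members. Let $\mathcal U_j(x)$ be
the set of members meeting the ball of radius $jr$ about $x$. The sets
$\mathcal U_0(x)\subseteq\dots\subseteq\mathcal U_{n+1}(x)$ have
between $1$ and $n+1$ elements, so we can color $x$ by some
$j\in\{0,\dots,n\}$ with $\mathcal U_j(x)=\mathcal U_{j+1}(x)$. If
$x,y$ have color $j$ and are at distance at most $r$, then
$\mathcal U_j(x)\subseteq\mathcal U_{j+1}(y)=\mathcal U_j(y)$, and vice
versa. Thus an $r$--chain of color $j$ stays within $jr$ of a single
member of the covering.
\end{proof}


\section{Colorings of the truncated cusped graph}


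Fix $n$ with $\ad H_\lambda\le n$ for all $\lambda$, and fix $\delta$
as in Lemma \ref{ft}. Let $N$ be the largest number of vertices in a
ball of radius $\delta$ in $K$ centered at a point of $K_\delta$. This
number is finite, since $K$ is locally finite and $K_\delta$ consists
of finitely many orbits. The point of the next lemma is that the number
of colors does not depend on $D$.

\begin{lem}\label{trunc}
For every $D\in\mathbb N$, the space $K_D$ has a $\delta$--good
coloring with $N+n+1$ colors.
\end{lem}

\begin{proof}
Color the countably many vertices of $K_\delta$ one at a time with $N$
colors, always avoiding the colors already used within distance
$\delta$. Monochromatic $\delta$--chains in $K_\delta$ are then
constant.

For the deeper vertices we use $n+1$ new colors. Put
$s=2^{D+\delta}\delta$. By Lemma \ref{col}, there are a constant $B$
and colorings of the finitely many groups $H_\lambda$ with these colors
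in which all monochromatic $s$--chains have diameter at most $B$.
Choose a representative $a$ of each left coset of $H_\lambda$. For
$h\in H_\lambda$ and $\delta<k\le D$, give the vertex $(ah,\lambda,k)$
the color of $h$.

A path of length at most $\delta$ starting at such a vertex stays at
depths between $1$ and $D+\delta$. It therefore remains in one
horoball, and it moves the coordinate $h$ a distance at most $s$ in
$H_\lambda$. So a monochromatic $\delta$--chain of such vertices lies
in one horoball, and its coordinates $h$ form a monochromatic
$s$--chain in $H_\lambda$. Its diameter in $K$ is at most $B+2D$.
\end{proof}


\section{Proof of the main theorem}


\begin{proof}[Proof of Theorem \ref{main}]
Fix an integer $r\ge1$ and let $\rho\ge r$ be given by Lemma \ref{ft}.
For each $g\in G$ choose a geodesic $p_g$ from $1$ to $g$ in $K$, and
set
$$
k(g)=\lfloor d(1,g)/\rho\rfloor,\qquad
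\pi(g)=p_g\big(\max\{k(g)-1,\,0\}\,\rho\big).
$$
Then $d(g,\pi(g))\le2\rho$, so $\pi(g)\in K_{2\rho}$. Let $\chi$ be the
coloring of $K_{2\rho}$ from Lemma \ref{trunc}, and color $G$ by
$$
g\longmapsto\big(k(g)\bmod 2,\ \chi(\pi(g))\big).
$$
We claim that this coloring of $(G,d_X)$ is $r$--good.

Suppose that $f,g$ have the same color and $d_X(f,g)\le r$. Then
$d(f,g)\le r\le\rho$, so $k(f)$ and $k(g)$ differ by at most $1$.
Having the same parity, they are equal, say to $k$. If $k=0$, then
$\pi(f)=\pi(g)=1$. Otherwise Lemma \ref{ft} applies to $p_f$, $p_g$ and
$t=(k-1)\rho$. In both cases $d(\pi(f),\pi(g))\le\delta$.

Thus $\pi$ takes monochromatic $r$--chains in $G$ to monochromatic
$\delta$--chains in $K_{2\rho}$. The latter have diameter at most some
constant $E$. Hence any two terms $f,g$ of a monochromatic $r$--chain
satisfy $d(1,f^{-1}g)\le E+4\rho$. As $K$ is locally finite, this
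leaves finitely many possibilities for $f^{-1}g$. So $d_X(f,g)$ is
uniformly bounded, and the claim follows.

We used $2(N+n+1)$ colors, whatever the value of $r$. By Lemma
\ref{col}, $\ad G\le2(N+n)+1$.
\end{proof}


\section{Geodesics in $K$ and the relative isoperimetric inequality}


This section gives a second proof of Lemma \ref{ft}, which starts from
Definition \ref{rh} and quotes no theorem on hyperbolicity. It is a
shortcut through the homological approach of Gersten \cite{Ger} and of
Groves and Manning \cite{GM}. In place of the filling area of a loop we
use the integral $\oint u\,dv$, a classical lower bound for area.

Let $u,v$ be $1$--Lipschitz real functions on the vertices of $K$. For
an oriented edge $e$ put
$$
I(e)=\tfrac12\big(u(e_-)+u(e_+)\big)\big(v(e_+)-v(e_-)\big).
$$
Reversing $e$ changes the sign, so $I$ extends linearly to cellular
$1$--chains, and in particular to paths. On a loop $c$ the value of $I$
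is unaffected by adding a constant to $u$. Making $u$ vanish at a
vertex of $c$, we see that
\begin{equation}\label{quad}
|I(c)|\le l(c)^2 .
\end{equation}

\begin{lem}\label{lin}
There is an integer $C\ge1$, independent of $u$ and $v$, such that
$|I(c)|\le C\,l(c)$ for every loop $c$ in $K$.
\end{lem}

\begin{proof}
We first show by induction on $l(c)$ that $|I(c)|\le144\,l(c)$ when $c$
lies in a horoball. For $l(c)\le5$ this follows from (\ref{quad}), so
let $l(c)\ge6$, and read $c$ cyclically. If $c$ has six consecutive
horizontal edges, replace them by a path that goes one level deeper,
follows at most three horizontal edges, and comes back. If not, let $k$
be the least depth on $c$, and take a maximal horizontal subpath at
depth $k$. It has $j$ edges, where $0\le j\le5$, and $c$ enters it from
depth $k+1$ and leaves it to depth $k+1$. Replace these $j+2$ edges by
the $j$ parallel edges at depth $k+1$. In both cases we obtain a
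shorter loop in the horoball that differs from $c$ by a loop of length
at most $12$. By (\ref{quad}) the value of $I$ changes by at most
$144$, which completes the induction.

Any other loop $c$ passes through $G$. Translating $c$, $u$ and $v$, we
may assume that it starts at $1$. It consists of edges of the Cayley
graph and of excursions into horoballs, each going from some $g$ to
some $gh$ with $h\in H_\lambda$. Record such an excursion by the letter
$h$, omitted if $h=1$. Then $c$ spells a word $W$ that is trivial in
$G$, and $\|W\|\le l(c)$. Conversely, every word $V$ is spelled by some
path $p_V$ starting at $1$. Let $M$ bound the lengths of the finitely
many loops $p_R$, $R\in\mathcal R$.

Consider $1$--chains modulo the edges of horoballs. An excursion from
$g$ to $gh$ becomes $e_\lambda(g)-e_\lambda(gh)$, where $e_\lambda(g)$
is the vertical edge from $g$ to $(g,\lambda,1)$. So the class of $p_V$
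depends only on $V$. It does not change when we cancel a pair
$x^{\pm1}x^{\mp1}$ in $V$ or multiply adjacent letters from the same
$H_\lambda$, and hence it depends only on the image of $V$ in $F$. On
the right side of (\ref{prod}) the contributions of $f_i$ and
$f_i^{-1}$ cancel, because $p_{R_i}$ is closed. Therefore
$$
c=z+\sum_{i=1}^k\pm\,g_ip_{R_i},\qquad k\le L\,l(c),
$$
where $g_i$ is the image of $f_i$ in $G$ and $z$ is an integral
$1$--cycle supported in the horoballs. The $\ell^1$--norm of $z$ is at
most $(1+LM)\,l(c)$. Like any integral $1$--cycle in a graph, $z$ is a
sum of loops in its support whose total length equals its norm. The
first paragraph and (\ref{quad}) now give
\[
|I(c)|\le\big(144(1+LM)+LM^2\big)\,l(c).\qedhere
\]
\end{proof}

\begin{proof}[Second proof of Lemma \ref{ft}]
Put $A=4C$, $\delta=14A$ and $\rho=3(A+r)+1$. Let $\varphi(t)$ be the
distance from $p(t)$ to the path $q$. This integer changes by at most
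$1$ at each step, $\varphi(0)=0$, and $\varphi(l(p))\le r$. Fix
$t\le l(p)-\rho$. It suffices to prove that $\varphi(t)\le7A$. Indeed,
$d(p(t),q(t'))\le7A$ implies $|t-t'|\le7A$, and then
$d(p(t),q(t))\le14A$.

We may assume that $\varphi(t)\ge A$. Let $[a,b]$ be the maximal
interval of integers containing $t$ on which $\varphi\ge A$, and put
$\beta=\varphi(b)$. Then $\varphi(a)=A$, and $\beta=A$ unless $b=l(p)$.
Join $p(a)$ and $p(b)$ to $q$ by paths of lengths $A$ and $\beta$. Let
$c$ be the loop that follows $p$ from $p(a)$ to $p(b)$ and returns
through these two paths and a segment of $q$. Since $q$ is geodesic,
$l(c)\le2(b-a+A+\beta)$.

Take $u(x)=\min\{A,d(x,q)\}$ and $v(x)=d(1,x)$. Each edge of the side
of $c$ on $p$ contributes $A$ to $I(c)$, each edge of the side on $q$
contributes $0$, and each of the other $A+\beta$ edges contributes at
least $-A$. By Lemma \ref{lin},
$$
A(b-a)-A(A+\beta)\le I(c)\le\frac A2\,(b-a+A+\beta),
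$$
so $b-a\le3(A+\beta)$. If $b=l(p)$, then $\beta\le r$ and
$\rho\le b-t\le3(A+r)$, contrary to the choice of $\rho$. Hence
$\beta=A$, and $\varphi(t)\le A+(b-a)\le7A$.
\end{proof}


\end{document}
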